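\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\C{\mathcal C}
\def\div{\operatorname{div}}

\begin{document}

\title[Asymptotically conical self-shrinkers of curvature flows]{A uniqueness theorem for asymptotically conical self-shrinkers of curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu Wang proved that a conical end of a self-shrinker of the mean curvature flow is determined by its cone. In this paper, we extend this to flows by arbitrary smooth symmetric functions of the principal curvatures, homogeneous of any degree greater than $-1$, assuming only parabolicity on the cone (see Theorem \ref{main}). This answers a question of Alencar--Batista--Silva Neto and removes a hypothesis of Guo. We also prove an almost H\"older estimate for the end in terms of its cone.
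\end{abstract}

\maketitle

\section{Introduction}

Self-shrinkers describe the singularities of curvature flows, and the tangent cone at infinity of a shrinker is what remains of it at the singular time. It is a basic problem whether this cone determines the shrinker.

For the mean curvature flow, Wang \cite{W} showed that at most one self-shrinking end is asymptotic to a given regular cone. Her proof uses Carleman inequalities in the manner of Escauriaza--Seregin--\v Sver\'ak \cite{ESS}. Bernstein \cite{Be} found an elliptic proof, Khan \cite{Kh} treated higher codimension, and Liu \cite{Liu} recently treated products of regular cones with Euclidean spaces. See Kotschwar--Wang \cite{KW} for Ricci solitons, and Daniels-Holgate--Hershkovits \cite{DH} for closed flows with conical singularities.

Less is known for fully nonlinear flows. Let $f$ be a smooth symmetric function of the principal curvatures, homogeneous of degree $k>-1$. A self-shrinker for $f$ is an oriented hypersurface in $\R^{n+1}$ satisfying
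\begin{equation}\label{shr}
f(\kappa_1,\dots,\kappa_n)+\langle X,\nu\rangle=0.
\end{equation}
For $k=1$, Guo \cite{G} proved uniqueness under an additional restriction on $f$ and on the covariant derivative of the second fundamental form of the cone. For the elementary symmetric functions $f=\sigma_r$, Alencar--Batista--Silva Neto \cite{ABS} proved it when the link of the cone has constant principal curvatures. They asked whether it holds for every strictly $r$-admissible regular cone, $2\le r\le n-1$ \cite[Open question 9.5]{ABS}. As they point out, the difficulty is that the leading drift of the linearized equation depends on the angular variable. In the parabolic formulation, the leading coefficients have gradient of order $|x|^{-1}$ with an arbitrary constant, while backward uniqueness theorems such as that of Wu--Zhang \cite{WZ} restrict this constant.

We follow the scheme by which Ding \cite{D} proved that non-compact self-shrinkers of the mean curvature flow with finite total curvature are planes. One regards the tangent cone at infinity as the last time slice of the flow generated by the shrinker, obtains estimates up to that time by $\epsilon$-regularity, and concludes by backward uniqueness. The first two steps are carried out in Theorem \ref{reg}. For the last step Ding quotes \cite{ESS}, which does not apply here. We replace it by a monotonicity formula along the dilations (Lemma \ref{mono}), using a weighted energy of the kind introduced by Kato \cite{Ka}. The rays of a cone are lines of curvature, so the linearized equation has no mixed radial-angular derivatives at leading order. The angular derivatives of its coefficients then enter only through lower order terms.

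The weight in this formula is bounded, which makes the argument quantitative. If two ends obey a fixed $C^2$ bound and their links are $\epsilon$-close in $L^2$, then outside a fixed ball the ends are within
$$C\exp\Big(-c\,\frac{|\log\epsilon|}{\log|\log\epsilon|}\Big)$$
of each other in scale-invariant norms (see Theorem \ref{stab}). This seems to be new even for the mean curvature flow. The appendix shows that this modulus is optimal for the linearized equation.

We call a regular cone \emph{$f$-elliptic} if $\partial f/\partial\kappa_i>0$ on it for all $i$. No convexity or concavity of $f$ is assumed in the following theorem.

\begin{theorem}
Let $\C\subset\R^{n+1}$, $n\ge2$, be an $f$-elliptic regular cone. Then any two self-shrinking ends for $f$ which are $C^2$-asymptotic to $\C$ coincide outside a compact set. In particular, this holds for $f=\sigma_r$ and every regular cone whose principal curvatures lie in the open G\aa rding cone.
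\end{theorem}

\section{Preliminary}

Let $\mathcal U\subset\R^n$ be open and invariant under permutations and positive dilations. Let $f\in C^\infty(\mathcal U)$ be symmetric and positively homogeneous of degree $k>-1$, and put $\gamma=k+1>0$. For a self-adjoint operator $B$ with eigenvalues $\kappa\in\mathcal U$, set $F(B)=f(\kappa)$. Then $F$ is smooth. Its derivative $\dot F(B)$ is diagonal in every orthonormal eigenbasis of $B$, with entries $\partial f/\partial\kappa_i$ (see \cite{Ba}).

The shape operator of a hypersurface with unit normal $\nu$ is $B=-d\nu$. If $M$ satisfies \eqref{shr}, then
$$M_t=(-\gamma t)^{1/\gamma}M,\qquad t<0,$$
moves with normal velocity $F(B)$. Multiplying $f$ by a positive constant only dilates the solutions of \eqref{shr}, so the normalization is immaterial.

Let $\Gamma\subset\S^n$ be a smooth closed connected embedded hypersurface, with position vector $\omega$ and a chosen unit normal $N$ in $\S^n$. The \emph{regular cone} over $\Gamma$ is $\C=\{\rho\omega:\rho>0\}$, oriented by $N$. From now on $\C$ is $f$-elliptic: its principal curvatures lie in $\mathcal U$, and all $\partial f/\partial\kappa_i$ are positive there.

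We give $\R\times\Gamma$ the product metric, with points $(s,y)$ and covariant derivative $D$. The gradient and divergence on $\Gamma$ are $\nabla$ and $\div$. The index $0$ refers to $s$, and $i,j$ refer to $\Gamma$. The \emph{graph} of a smooth function $v$ on $[s_0,\infty)\times\Gamma$ with small $C^1$ norm is the hypersurface
\begin{equation}\label{graph}
X(s,y)=e^s\big(\omega(y)\cos v+N(y)\sin v\big),
\end{equation}
oriented by the unit normal close to $N$. Thus $s=\log|X|$, and the graph is a cone when $v$ is independent of $s$.

An end $M$ is \emph{$C^2$-asymptotic to $\C$} if outside a compact set it is the graph of a function $v$ with
$$\sup_\Gamma\,(|v|+|Dv|+|D^2v|)(s,\cdot)\to0\qquad\text{as }s\to\infty.$$
This means that $\rho^{-1}M\to\C$ locally in $C^2$ away from the origin, with multiplicity one and matching orientations.

Let $\mathcal J_\delta$ be the set of $2$-jets $(y,v,Dv,D^2v)$ with $|v|+|Dv|+|D^2v|\le\delta$.

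\begin{lemma}\label{eqn}
There are $\delta_0>0$ and a smooth function $\Phi$ on $\mathcal J_{\delta_0}$, independent of $s$, such that the graph of a function with $\|v\|_{C^2}\le\delta_0$ is a self-shrinker if and only if
\begin{equation}\label{pde}
e^{\gamma s}v_s=\Phi(y,v,Dv,D^2v).
\end{equation}
The symmetric tensor $\dot\Phi=\partial\Phi/\partial(D^2v)$ is positive definite on $\mathcal J_{\delta_0}$. Moreover,
\begin{equation}\label{orth}
\dot\Phi^{0i}=0\quad\text{at every jet with } v_s=0,\ Dv_s=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $T=-\omega\sin v+N\cos v$. Then $X_s=X+e^sv_sT$, and hence
$$\langle X,\nu\rangle=-e^sv_s\langle T,\nu\rangle.$$
The induced metric is $e^{2s}g$, and the second fundamental form is $e^s\hat B$ with
$$\hat B=\langle T,\nu\rangle D^2v+B_0.$$
Here $g$, $\nu$ and $B_0$ are smooth functions of $(y,v,Dv)$ alone. The shape operator is $e^{-s}g^{-1}\hat B$. By homogeneity, \eqref{shr} is equivalent to \eqref{pde} with
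$$\Phi=F(g^{-1}\hat B)/\langle T,\nu\rangle.$$
It follows that $\dot\Phi$ is $\dot F(g^{-1}\hat B)$ with an index raised by $g$. This is positive definite at the zero jet since $\C$ is $f$-elliptic, and therefore on $\mathcal J_{\delta_0}$ for small $\delta_0$.

A jet with $v_s=0$ and $Dv_s=0$ is the jet of a function independent of $s$, whose graph is a cone. On that cone $\partial_s$ is $g$-orthogonal to $T\Gamma$ and lies in the kernel of $\hat B$. So $\dot F$ preserves both $\R\partial_s$ and $T\Gamma$, which gives \eqref{orth}.
\end{proof}

\section{Tangent cones at infinity for self-shrinkers}

Elliptic estimates for \eqref{pde} are not uniform in $s$, because of the coefficient $e^{\gamma s}$. As in \cite{D}, we estimate the flow $M_t$ instead.

\begin{theorem}\label{reg}
There is $\delta\in(0,\delta_0]$, depending only on $f$ and $\C$, with the following property. If $v$ is a smooth solution of \eqref{pde} on $[s_0,\infty)\times\Gamma$ with $\|v\|_{C^2}\le\delta$, then for all $j\ge0$
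\begin{equation}\label{est}
|D^jv|\le C_j,\qquad |D^jv_s|\le C_je^{-\gamma s}\qquad\text{on }[s_0+2,\infty)\times\Gamma,
\end{equation}
where $C_j$ depends only on $f,\C,s_0,j$. In particular, $v(s,\cdot)$ converges smoothly to a function $v^\infty$ on $\Gamma$, with
\begin{equation}\label{rate}
|v(s,\cdot)-v^\infty|\le Ce^{-\gamma s}\qquad\text{for } s\ge s_0+2.
\end{equation}
The graph of $v^\infty$ is the unique tangent cone at infinity of the graph of $v$.
\end{theorem}

\begin{proof}
Let $t_0=\gamma^{-1}e^{-\gamma(s_0+1)}$. For $|\sigma|\le1$ and $-t_0\le t<0$, set
$$V(\sigma,y,t)=v\big(\sigma-\gamma^{-1}\log(-\gamma t),\,y\big).$$
The graph of $V(\cdot,\cdot,t)$ is the part of $M_t$ in $\{e^{-1}\le|X|\le e\}$. By \eqref{pde},
\begin{equation}\label{flow}
V_t=e^{-\gamma\sigma}\Phi(y,V,DV,D^2V),
\end{equation}
and the spatial $C^2$ norm of $V$ is at most $\delta$.

Work in a fixed finite atlas of $[-1,1]\times\Gamma$, and let $W$ be a first spatial derivative of $V$. Differentiating \eqref{flow} gives
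$$W_t=e^{-\gamma\sigma}\dot\Phi\cdot\partial^2W+R,$$
where $R$ is a smooth function of the point and of the spatial $2$-jet of $V$. Thus $R$ is bounded. The leading coefficients are within $C\delta$ of their values at the zero jet, which are smooth, uniformly positive and independent of $t$.

Fix $p>n+2$. If $\delta$ is small, the interior $W^{2,1}_p$ estimates apply (see \cite[Chapter VII]{Li}). They are taken on backward parabolic cylinders, so they are uniform as $t\to0$. By Sobolev embedding, $D^2V$ is uniformly parabolically H\"older continuous on smaller cylinders. The interior Schauder estimates \cite[Chapter IV]{Li}, applied to the successive derivatives of \eqref{flow}, now give
$$|D^jV(0,y,t)|\le C_j\qquad\text{for } -e^{-\gamma}t_0\le t<0.$$
This is the first inequality in \eqref{est}. The second follows by differentiating $v_s=e^{-\gamma s}\Phi$, and integration in $s$ gives the remaining assertions.
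\end{proof}

\section{A monotonicity formula and backward uniqueness}

In this section $\Gamma$ may be any closed Riemannian manifold. We write $\beta=e^{\gamma s}$, and $\|\cdot\|$ for the norm of $L^2(\Gamma)$. On $[s_*,\infty)\times\Gamma$, let $b$ be a smooth function and $h$ a smooth field of symmetric endomorphisms of $T\Gamma$. Assume that for some $K\ge1$
\begin{equation}\label{coef}
K^{-1}\le h\le K,\qquad K^{-1}\le b\le K,\qquad |h_s|+|b_s|\le K\beta^{-1}.
\end{equation}
No bound is imposed on $\nabla b$ or $\nabla h$. Set
$$\mathcal Lu=u_{ss}+\div(h\nabla u)-\beta b\,u_s,$$
and let $u$ be a smooth function satisfying
\begin{equation}\label{ineq}
|\mathcal Lu|\le K(|u|+|u_s|+|\nabla u|).
\end{equation}

Fix $s_1\ge s_*$ with $\beta(s_1)\ge16$. For $\lambda\ge1$ and $s\ge s_1$, define
\begin{equation}\label{q}
q(s)=\frac{2K\lambda^2}{2K\lambda+\beta}\big(1-\beta^{-1/4}\big),\qquad
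\phi(s)=\int_{s_1}^sq,\qquad \mu(s)=\beta^{-3/4}.
\end{equation}
With $w=e^\phi u$ and $P=q^2+\beta bq$, we introduce the energy
$$\mathcal E_\lambda(s)=\int_\Gamma\Big(\frac12w_s^2+\frac12Pw^2-\frac12\langle h\nabla w,\nabla w\rangle+\mu ww_s\Big).$$

\begin{lemma}\label{mono}
There are $\beta_1\ge16$ and $c>0$, depending only on $K$ and $\gamma$, such that if $\beta(s_1)\ge\beta_1$, then for all $\lambda\ge1$ and $s\ge s_1$
\begin{equation}\label{monof}
\mathcal E_\lambda'(s)\ge c\int_\Gamma\Big(\beta w_s^2+\beta^{-3/4}|\nabla w|^2+\lambda^2\beta^{-1/4}w^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ depend only on $K$ and $\gamma$. Put $G=2q+\beta b$. Since $\frac12\le1-\beta^{-1/4}\le1$, we have $q\le\lambda$, and $q$ is comparable to $\lambda^2/(\lambda+\beta)$. In particular $q\ge c\lambda$ when $\beta\le\lambda$. Hence
\begin{equation}\label{size}
c(\lambda+\beta)\le G\le C(\lambda+\beta),\qquad c\lambda^2\le qG\le C\lambda^2,\qquad 0<P\le C\lambda^2.
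\end{equation}
Moreover,
\begin{equation}\label{logq}
\frac{q'}q=\frac{\gamma\beta^{-1/4}}{4(1-\beta^{-1/4})}-\frac{\gamma\beta}{2K\lambda+\beta},
\end{equation}
so $|q'|\le Cq$.

We first bound $P_s=q'G+\gamma\beta bq+\beta b_sq$ from below. From $2q\le2\lambda\le2K\lambda b$ we get
$$G\le b(2K\lambda+\beta).$$
Therefore the contribution of the negative term in \eqref{logq} to $q'G$ is at least $-\gamma\beta bq$. Using $|\beta b_s|\le K$ and $G\ge\beta/K$, we obtain, for large $\beta_1$,
\begin{equation}\label{Ps}
P_s\ge\frac\gamma4\beta^{-1/4}qG-Kq\ge\Big(\frac\gamma4\beta^{-1/4}-K^2\beta^{-1}\Big)qG\ge c\lambda^2\beta^{-1/4}.
\end{equation}

Substituting $u=e^{-\phi}w$ in $\mathcal Lu$ gives
\begin{equation}\label{weq}
w_{ss}+\div(h\nabla w)+Pw=Gw_s+R,\qquad R=e^\phi\mathcal Lu+q'w.
\end{equation}
Since $e^\phi u_s=w_s-qw$, inequality \eqref{ineq} implies
\begin{equation}\label{R}
|R|\le C(|w_s|+|\nabla w|+\lambda|w|).
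\end{equation}
By \eqref{weq} and integration by parts on $\Gamma$,
\begin{align*}
&\frac d{ds}\int_\Gamma\frac12\big(w_s^2+Pw^2-\langle h\nabla w,\nabla w\rangle\big)
=\int_\Gamma\Big(Gw_s^2+\frac12P_sw^2-\frac12\langle h_s\nabla w,\nabla w\rangle+Rw_s\Big),\\
&\frac d{ds}\int_\Gamma\mu ww_s
=\int_\Gamma\Big(\mu w_s^2+\mu\langle h\nabla w,\nabla w\rangle-\mu Pw^2+(\mu'+\mu G)ww_s+\mu Rw\Big).
\end{align*}
As $|\mu'|\le C\mu G$, the Cauchy inequality yields
$$\big|(\mu'+\mu G)ww_s+R(w_s+\mu w)\big|\le\frac12Gw_s^2+C\mu^2Gw^2+\frac{2R^2}G.$$
By \eqref{size} and \eqref{R},
\begin{gather*}
\mu P\le C\lambda^2\beta^{-3/4},\qquad \mu^2G\le C\lambda^2\beta^{-1/2},\\
\frac{R^2}G\le C\beta^{-1}\big(w_s^2+|\nabla w|^2+\lambda^2w^2\big).
\end{gather*}
Adding the two identities and using \eqref{coef} and \eqref{Ps}, we arrive at
\begin{align*}
\mathcal E_\lambda'\ge\int_\Gamma\Big(&(c\beta-C\beta^{-1})w_s^2+(c\beta^{-3/4}-C\beta^{-1})|\nabla w|^2\\
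&+\lambda^2(c\beta^{-1/4}-C\beta^{-1/2})w^2\Big).
\end{align*}
This gives \eqref{monof} once $\beta_1$ is large, independently of $\lambda$.
\end{proof}

In the time variable of Section 3, the end $s=\infty$ is the final time $t=0$. So the next theorem is a quantitative backward uniqueness statement for self-similar solutions.

\begin{theorem}\label{bu}
Assume \eqref{coef}, \eqref{ineq} and $\beta(s_1)\ge\beta_1$. Suppose that
$$\lim_{s\to\infty}\|u_s(s)\|=0,\qquad\limsup_{s\to\infty}\|u(s)\|\le\epsilon,$$
and put $m=\|u(s_1)\|+\|u_s(s_1)\|+\|\nabla u(s_1)\|$. Then for all $\lambda\ge1$
\begin{equation}\label{three}
\int_{s_1+1}^\infty\beta^{-1/4}\|u(s)\|^2ds\le C\Big(e^{-c\lambda}m^2+e^{C\lambda\log(1+\lambda)}\epsilon^2\Big),
\end{equation}
where $c,C>0$ depend only on $K,\gamma,s_1$. In particular, if $\epsilon=0$, then $u=0$ for $s\ge s_1+1$.
\end{theorem}

\begin{proof}
The function $\phi$ is increasing and bounded. Indeed,
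$$\phi(\infty)\le\int_{s_1}^\infty\frac{2K\lambda^2\,ds}{2K\lambda+\beta}=\frac\lambda\gamma\log\Big(1+\frac{2K\lambda}{\beta(s_1)}\Big)\le C\lambda\log(1+\lambda).$$
Since $q\to0$ at infinity, $w_s=e^\phi(u_s+qu)$ tends to zero in $L^2(\Gamma)$. The gradient term in $\mathcal E_\lambda$ is nonpositive and $P\le C\lambda^2$, so
$$\limsup_{s\to\infty}\mathcal E_\lambda(s)\le C\lambda^2e^{2\phi(\infty)}\epsilon^2.$$
At $s_1$ we have $w=u$ and $w_s=u_s+qu$, and hence $-\mathcal E_\lambda(s_1)\le C\lambda^2m^2$. Integrating \eqref{monof} and dividing by $\lambda^2$, we get
$$\int_{s_1}^\infty\beta^{-1/4}e^{2\phi}\|u(s)\|^2ds\le C\big(m^2+e^{2\phi(\infty)}\epsilon^2\big).$$
On $[s_1,s_1+1]$ we have $q\ge c\lambda$, so $\phi\ge c\lambda$ for $s\ge s_1+1$. This proves \eqref{three}. If $\epsilon=0$, let $\lambda\to\infty$.
\end{proof}

\section{A uniqueness theorem for self-shrinkers}

We first compare two ends whose cones need not be equal. Let $\delta$ be as in Theorem \ref{reg}.

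\begin{theorem}\label{stab}
For every $s_0$ there are $s_2>s_0$ and $c>0$, depending only on $f,\C,s_0$, with the following property. Let the graphs of $v_1,v_2$ over $[s_0,\infty)\times\Gamma$ be self-shrinkers with $\|v_1\|_{C^2},\|v_2\|_{C^2}\le\delta$. If
$$\|v_1^\infty-v_2^\infty\|_{L^2(\Gamma)}\le\epsilon\qquad\text{for some }\epsilon\in(0,e^{-e}],$$
then for every $j\ge0$
\begin{equation}\label{mod}
\|v_1-v_2\|_{C^j([s_2,\infty)\times\Gamma)}\le C_j\exp\Big(-c\,\frac{|\log\epsilon|}{\log|\log\epsilon|}\Big),
\end{equation}
where $C_j$ depends only on $f,\C,s_0,j$.
\end{theorem}

\begin{proof}
We work on $s\ge s_*=s_0+2$. All constants depend only on $f,\C,s_0$ and on the number of derivatives involved. We write $O_\infty(\beta^{-1})$ for a quantity each of whose derivatives, including the zeroth, is bounded by a constant times $\beta^{-1}$.

Put $u=v_1-v_2$ and $v^\theta=\theta v_1+(1-\theta)v_2$. Subtracting the equations \eqref{pde} gives
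\begin{equation}\label{diff}
\beta u_s=a\cdot D^2u+O(|u|+|Du|),\qquad a=\int_0^1\dot\Phi(y,v^\theta,Dv^\theta,D^2v^\theta)\,d\theta.
\end{equation}
The tensor $a$ is uniformly positive definite. Each $v^\theta$ satisfies \eqref{est}, so $a$ and its derivatives are bounded. Since $\Phi$ does not depend on $s$, \eqref{est} also gives
\begin{equation}\label{as}
\partial_sa=O_\infty(\beta^{-1}).
\end{equation}
By \eqref{orth}, $\dot\Phi^{0i}$ is a linear combination of $v_s$ and the components of $Dv_s$, with coefficients smooth on $\mathcal J_{\delta_0}$. Therefore
\begin{equation}\label{a0i}
a^{0i}=O_\infty(\beta^{-1}).
\end{equation}

Next we remove the mixed derivatives. Set
$$b=\frac1{a^{00}},\qquad\xi^i=ba^{0i},\qquad h^{ij}=ba^{ij}-\xi^i\xi^j,\qquad Z=\partial_s+\xi.$$
The tensor $h$ is a Schur complement of $ba$, so it is uniformly positive definite. We have
$$b\,a\cdot D^2u=Z^2u+h^{ij}\nabla_i\nabla_ju+O(|Du|).$$
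By \eqref{a0i}, the field $\beta\xi$ is bounded, so $\beta bu_s=\beta bZu+O(|Du|)$. Hence \eqref{diff} becomes
\begin{equation}\label{Zeq}
Z^2u+h^{ij}\nabla_i\nabla_ju-\beta b\,Zu=O(|u|+|Du|).
\end{equation}

Let $\Psi_s$ be the diffeomorphisms of $\Gamma$ defined by $\partial_s\Psi_s=\xi(s,\Psi_s)$ and $\Psi_{s_*}=\mathrm{id}$. Every $C^j$ norm of $\xi(s,\cdot)$ is integrable in $s$. By Gronwall's inequality, $\Psi_s$ and $\Psi_s^{-1}$ are bounded in every $C^j$, uniformly in $s$. Define
$$\tilde u(s,y)=u(s,\Psi_s(y)),\qquad\tilde b(s,y)=b(s,\Psi_s(y)),\qquad\tilde h=\Psi_s^*h,$$
and identify $\tilde h$ with an endomorphism using the metric of $\Gamma$. Then $\tilde u_s$ and $\tilde u_{ss}$ are the pull-backs of $Zu$ and $Z^2u$. The pull-back of $h^{ij}\nabla_i\nabla_ju$ differs from $\div(\tilde h\nabla\tilde u)$ by $O(|\nabla\tilde u|)$. Finally, $\tilde b_s$ and $\tilde h_s$ are the pull-backs of $Zb$ and $h_s+\mathrm{Lie}_\xi h$, which are $O(\beta^{-1})$ by \eqref{as} and \eqref{a0i}. Thus \eqref{Zeq} shows that $\tilde u,\tilde b,\tilde h$ satisfy \eqref{coef} and \eqref{ineq} for some $K=K(f,\C,s_0)$.

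Choose $s_1\ge s_*$ with $\beta(s_1)\ge\beta_1$, and let $s_2=s_1+1$. By Theorem \ref{reg},
$$\|\tilde u_s(s)\|\to0,\qquad\limsup_{s\to\infty}\|\tilde u(s)\|\le C\epsilon,$$
and the quantity $m$ of Theorem \ref{bu} is bounded. The norms $\|u(s)\|$ and $\|\tilde u(s)\|$ are comparable. So for all $\lambda\ge1$
\begin{equation}\label{last}
\int_{s_2}^\infty\beta^{-1/4}\|u(s)\|^2ds\le C\Big(e^{-c\lambda}+e^{C\lambda\log(1+\lambda)}\epsilon^2\Big),
\end{equation}
where we may assume $c\le1$.

Let $\Lambda=|\log\epsilon|\ge e$ and $\lambda=\eta\Lambda/\log\Lambda$. We fix $\eta\in(0,\frac12]$ so small that $C\lambda\log(1+\lambda)\le\Lambda$ for all $\Lambda\ge e$. If $\lambda<1$, then \eqref{mod} follows from \eqref{est} by enlarging $C_j$. Otherwise put $\zeta=e^{-c\lambda}\ge\epsilon$. Then the right side of \eqref{last} is at most $C\zeta$.

Let $s\ge s_2$. If $\beta(s)\le\zeta^{-1}$, then \eqref{last} gives
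$$\int_s^{s+1}\|u\|^2\le C\zeta^{3/4}.$$
If $\beta(s)>\zeta^{-1}$, then \eqref{rate} gives $\|u\|\le\epsilon+C\zeta\le C\zeta$ on $[s,s+1]$. In both cases
$$\|u\|_{L^2([s,s+1]\times\Gamma)}\le C\zeta^{3/8}.$$
Interpolating with the bounds \eqref{est} of sufficiently high order, we obtain
$$\|u\|_{C^j([s,s+1]\times\Gamma)}\le C_j\zeta^{1/4}.$$
This proves \eqref{mod}.
\end{proof}

We can now prove the main theorem, together with its global form.

\begin{theorem}\label{main}
Let $\C\subset\R^{n+1}$, $n\ge2$, be an $f$-elliptic regular cone.
\begin{enumerate}
\item Any two self-shrinking ends for $f$ which are $C^2$-asymptotic to $\C$ coincide outside a compact set.
\item Let $M_1,M_2$ be connected properly embedded self-shrinkers without boundary, each having an end $C^2$-asymptotic to $\C$. If all $\partial f/\partial\kappa_i$ are positive along $M_1$, then $M_1=M_2$.
\end{enumerate}
\end{theorem}

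\begin{proof}
For large $s_0$, the two ends are graphs over $[s_0,\infty)\times\Gamma$ of functions $v_1,v_2$ with $C^2$ norms at most $\delta$, and $v_1^\infty=v_2^\infty=0$. Letting $\epsilon\to0$ in Theorem \ref{stab} gives $v_1=v_2$ for $s\ge s_2$. This proves (1).

For (2), let $\Omega\subset M_1$ be the set of points near which $M_1$ and $M_2$ coincide as oriented hypersurfaces. It is open, and nonempty by (1). Let $X\in M_1$ be a limit point of $\Omega$. Since $M_2$ is properly embedded, $X\in M_2$, and the two hypersurfaces have the same normal and second fundamental form at $X$.

Write both as graphs over their common tangent plane. On a small ball, the difference of the two graph functions solves a linear second order equation with smooth coefficients. This equation is elliptic because the $\partial f/\partial\kappa_i$ are positive at $X$. The difference vanishes on an open subset of the ball, so it vanishes on the ball by the unique continuation theorem \cite{A}. Thus $\Omega$ is closed in $M_1$, and $M_1\subset M_2$. Since $M_1$ is then open and closed in $M_2$, the two are equal.
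\end{proof}

On the G\aa rding cone $\{\sigma_1>0,\dots,\sigma_r>0\}$ all $\partial\sigma_r/\partial\kappa_i$ are positive (see \cite{CNS}). Hence Theorem \ref{main} answers \cite[Open question 9.5]{ABS} affirmatively. For $k=1$, it gives the uniqueness in \cite{G} without the additional restriction on the cone. Cones on which some $\partial f/\partial\kappa_i$ vanishes are not covered.

The second part of the following corollary corresponds to the last step of the rigidity theorem in \cite{D}.

\begin{corollary}
Let $M$ be a self-shrinker for $f$ with an end $C^2$-asymptotic to an $f$-elliptic regular cone $\C$.
\begin{enumerate}
\item Every orthogonal transformation preserving the oriented cone $\C$ preserves this end outside a compact set.
\item If $f$ vanishes on $\C$, and $M$ is connected, properly embedded and without boundary, then $M$ is a hyperplane through the origin.
\end{enumerate}
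\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{main} to the end and its image.

In (2), the cone $\C$ itself satisfies \eqref{shr}, so the end agrees with $\C$ outside a compact set. The continuation argument above, with $M_1=\C$ and $M_2=M$, shows that $\C\subset M$. Then $0\in M$, and the curvature of $\C$ is bounded near the origin. So $\Gamma$ is totally geodesic, and $M$ is the hyperplane $\overline{\C}$.
\end{proof}

\section{Appendix}

We show that the modulus in \eqref{mod} is optimal, up to the value of $c$, for the linearized equation. We do not claim optimality for the nonlinear equation.

Take $n=2$ and $f=2(\kappa_1+\kappa_2)$, and let $\C$ be a plane, so that $\Gamma=\R/2\pi\mathbb Z$. The linearization of \eqref{pde} at $v=0$ is
\begin{equation}\label{lin}
e^{2s}v_s=2(v_{ss}+v_{yy}+2v_s+v),
\end{equation}
which is of the form \eqref{ineq}. For an integer $d\ge1$, set
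$$g(s)=\sum_{j=0}^{d+1}c_j\,(4e^{-2s})^j,\qquad c_0=1,\qquad(j+1)c_{j+1}=(d+1-j)(d+j)c_j.$$
Comparing coefficients shows that $g(s)\cos((2d+1)y)$ solves \eqref{lin}. All $c_j$ are positive, and
$$c_{d+1}=d(d+1)\cdots(2d)\ge d^{d+1}.$$
Hence $g$ decreases to $1$, $|g^{(i)}|\le(2d+2)^ig$ for all $i$, and $g(s_0)\ge(4de^{-2s_0})^{d+1}$.

For a small fixed $\eta>0$, the solutions
$$v_d=\eta d^{-2}\,\frac{g(s)}{g(s_0)}\cos((2d+1)y)$$
have $C^2$ norm at most $\delta$ on $[s_0,\infty)\times\Gamma$. For large $d$, their limits at infinity have $L^2$ norm at most $\epsilon_d=\exp(-\frac12d\log d)$. Note that $|\log\epsilon_d|/\log|\log\epsilon_d|$ is asymptotic to $d/2$. Therefore, for each fixed $s\ge s_0$ and large $d$,
$$\sup_\Gamma|v_d(s,\cdot)|\ge\eta d^{-2}e^{-(2d+2)(s-s_0)}\ge\exp\Big(-C\,\frac{|\log\epsilon_d|}{\log|\log\epsilon_d|}\Big),$$
with $C$ independent of $d$. In particular, no H\"older estimate holds for \eqref{lin}.

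\begin{thebibliography}{99}

\bibitem{ABS} H. Alencar, M. Batista and G. Silva Neto, \emph{Asymptotically conical shrinking ends of the $r$-mean curvature flow: rotational construction and uniqueness}, arXiv:2610.14227.

\bibitem{A} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957).

\bibitem{Ba} J. M. Ball, \emph{Differentiability properties of symmetric and isotropic functions}, Duke Math. J. 51 (1984).

\bibitem{Be} J. Bernstein, \emph{Asymptotic structure of almost eigenfunctions of drift Laplacians on conical ends}, Amer. J. Math. 142 (2020).

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985).

\bibitem{DH} J. M. Daniels-Holgate and O. Hershkovits, \emph{Backwards uniqueness for mean curvature flow with asymptotically conical singularities}, arXiv:2507.16805.

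\bibitem{D} Q. Ding, \emph{A rigidity theorem on the second fundamental form for self-shrinkers}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, \emph{Backward uniqueness for parabolic equations}, Arch. Ration. Mech. Anal. 169 (2003).

\bibitem{G} S.-H. Guo, \emph{Uniqueness of self-shrinkers to the degree-one curvature flow with a tangent cone at infinity}, arXiv preprint, 2016.

\bibitem{Ka} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959).

\bibitem{Kh} I. Khan, \emph{Uniqueness of asymptotically conical higher codimension self-shrinkers and self-expanders}, arXiv preprint.

\bibitem{KW} B. Kotschwar and L. Wang, \emph{Rigidity of asymptotically conical shrinking gradient Ricci solitons}, J. Differential Geom. 100 (2015).

\bibitem{Li} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

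\bibitem{Liu} Y. Liu, \emph{Uniqueness of self-shrinking ends asymptotic to a cylindrical cone}, arXiv:2611.02303.

\bibitem{W} L. Wang, \emph{Uniqueness of self-similar shrinkers with asymptotically conical ends}, J. Amer. Math. Soc. 27 (2014).

\bibitem{WZ} J. Wu and L. Zhang, \emph{Backward uniqueness for parabolic operators with variable coefficients in a half space}, arXiv:1306.3322.

\end{thebibliography}

\end{document}
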